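\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sA}{\mathscr{A}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Complete families of maximal dimension]{The Maximal Dimension of a Complete Family of Indecomposable Non-simple Abelian Varieties}
\author{Claude}
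\date{Autonomous unpublished manuscript}
\subjclass[2020]{14K10, 14D05, 14D07, 11F55, 14H10}
\keywords{abelian variety, complete subvariety, monodromy group, Borcherds product, Kodaira fibration}

\begin{abstract}
We study complete families of indecomposable principally polarized abelian varieties which are isogenous to the product of a fixed abelian variety and of powers of varying factors of dimensions $g_1,\dots,g_s$, with connected monodromy group $\prod_j Sp(2g_j)$. We show that the largest possible number of moduli of such a family is exactly $\sum_j(g_j-1)$, apart from two explicit kinds of decomposition for which we determine it to within one. The bound previously stated by Flapan was $\min_j g_j-1$. We also give applications to Kodaira fibrations and to other monodromy groups.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A polarized complex abelian variety is \emph{indecomposable} if it is not a product of two polarized abelian varieties of positive dimension. Unlike simplicity, this property can be gained by passing to an isogenous variety. Flapan \cite{Fl} studied when it can be gained on all fibers of a complete family at once. Here we ask how large the base of such a family can be.

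Fix a product
\begin{equation}\label{eq:A}
A=A_0\times A_1^{m_1}\times\cdots\times A_s^{m_s},\qquad s\ge1,\quad m_j\ge 1,
\end{equation}
and write $g_j=\dim A_j$ and $g=\dim A$. The abelian variety $A_0$, which will stay constant, is arbitrary and may be zero. We assume that $A_1,\dots,A_s$ are pairwise non-isogenous, and that $g_j\ge2$, $\End(A_j)=\Z$ and $\Hom(A_j,A_0)=0$ for $j\ge1$.

For a family $\sA\to B$ of abelian varieties, the \emph{connected monodromy group} $T(\sA)$ is the identity component of the Zariski closure of the image of $\pi_1(B)$ in $GL(H_1(\sA_b,\Q))$. The family has \emph{maximal variation} if its moduli map is generically finite. We call a family of principally polarized abelian varieties \emph{admissible for $A$} if it has maximal variation and the following hold.
\begin{enumerate}
\item The base $B$ is smooth, connected and projective.
\item All fibers are indecomposable.
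\item A very general fiber is isogenous to $A_0\times\prod_j (A_j')^{m_j}$, where $\dim A_j'=g_j$.
\item Under this isogeny $T(\sA)=\prod_{j=1}^s Sp(V_j)$, where $V_j=H_1(A'_j,\Q)$ and $Sp(V_j)$ acts diagonally on $V_j^{m_j}$.
\end{enumerate}
Finally, we call $A$ \emph{exceptional} if
\begin{enumerate}
\item[(E1)] $g_j>g/2$ for some $j\ge1$, and $(g,g_j)\neq(3,2)$; or
\item[(E2)] $A=A_1\times A_2$ with $g_1=g_2\ge3$.
\end{enumerate}

\begin{thm}\label{main}
Let $A$ be as in \eqref{eq:A}, and put
\[D=\sum_{j=1}^s(g_j-1).\]
\begin{enumerate}
\item[(a)] Every family admissible for $A$ has $\dim B\le D$.
\item[(b)] If $A$ is not exceptional, then for every $1\le d\le D$ there are infinitely many admissible families with $\dim B=d$ which have a fiber isogenous to $A$.
\item[(c)] If $A$ is exceptional, the same is true for every $1\le d\le D-1$.
\end{enumerate}
The families in \textup{(b)} and \textup{(c)} have finite moduli maps, with pairwise distinct images in $\cA_g$.
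\end{thm}

Part (a) is a quick consequence of a theorem of Grushevsky, Mondello, Salvati Manni and Tsimerman \cite{GMST}. The new content is in (b) and (c).

The closest earlier result is \cite[Theorem 1.1]{Fl}. It asserts that such families exist for
\[d\le\min_{j\ge 1} g_j-1,\]
when no factor of $A$ is repeated and $A_1,\dots,A_s$ are general. For $s\ge3$ varying factors of dimension $h$, for instance, Theorem \ref{main} replaces $h-1$ by the optimal value $s(h-1)$. Our proof does not use the results of \cite{Fl}. Indeed, a key step there, \cite[Corollary 5.6]{Fl}, does not hold as stated (see Remark \ref{rem:gap}). Theorem \ref{main} covers every case asserted in \cite[Theorem 1.1]{Fl} except that of $s=1$ and $d=g_1-1$ with $A$ of type (E1). In that case Remark \ref{rem:gap} shows that the construction of \cite{Fl} always produces a decomposable fiber.

Some exceptions are unavoidable. If $A=A_1$ and $g\le 4$, the bound $D-1=g-2$ in (c) is sharp. For $g=2,3$ this follows from the Torelli theorem and Diaz's bound \cite{Di}, and for $g=4$ it is observed in the last section of \cite{GMST}. For the remaining exceptional $A$ we do not decide whether the maximum is $D-1$ or $D$. When $A=A_1$, this belongs to the problem on the indecomposable locus raised in \cite[Section 1.3]{GMST}.

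If one prescribes only the monodromy group and allows a large enough constant part, the exceptions disappear. This gives a sharp counterpart of \cite[Corollary 1.2]{Fl}.

\begin{cor}\label{group}
Let $g_1,\dots,g_s\ge2$, and let $g>\sum_jg_j$ with $g\ge2\max_jg_j$. The block diagonal subgroup $\prod_jSp(2g_j,\Q)$ of $Sp(2g,\Q)$ is the connected monodromy group of a family of maximal variation of indecomposable principally polarized abelian $g$-folds over a smooth projective base of dimension $d$ if and only if $1\le d\le\sum_j(g_j-1)$.
\end{cor}

\subsection{Kodaira fibrations}
The case $(g,g_1)=(3,2)$ of Theorem \ref{main} concerns complete families of smooth curves of genus $3$. It yields Kodaira fibrations with connected monodromy group $Sp(4)$ whose fibers all cover a given elliptic curve with degree $7$ (Corollary \ref{kodaira}). This establishes the statement of \cite[Corollary 8.1]{Fl} by a different construction.

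\subsection{Ideas from the proof of Theorem \ref{main}}
We keep the outline of \cite{Fl}: take complete intersections in a Satake--Baily--Borel compactification, then move the resulting family by an isogeny. Both steps are carried out differently.

First, we cut each $\cA_{g_j}$ separately, obtaining a base $X_1\times\cdots\times X_s$ of dimension $D$. Because the varieties already chosen are complete, each new $X_j$ can be chosen so that its fibers share no isogeny factor with theirs.

Second, we view the isogeny as the choice of a self-dual lattice in rational homology. A decomposition of a fiber is an idempotent preserving this lattice. We stretch a lattice along a flag by powers of a large prime $\ell$, so that such an idempotent gives a non-scalar endomorphism stabilizing the flag modulo $\ell$. A dimension count rules this out for a general flag.

This count fails when $A$ is exceptional, and also when $A$ is the product of a varying surface with an elliptic curve or with a second varying surface. In the last two cases we replace a complete intersection by a curve on a level set of an explicit Borcherds product.

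\subsection{Other connected monodromy groups}
Any complete family of abelian $h$-folds becomes isogenous to an indecomposable one after adding a suitable constant factor of dimension at least $h$ and passing to a finite \'etale cover (Theorem \ref{other}). In particular $SU(p,q)$ occurs over a base of any positive dimension up to $p+q-2$.

\subsection{Organization}
Section \ref{sec:siegel} recalls the moduli spaces we use, and Section \ref{sec:loci} bounds the loci that our families must avoid. Sections \ref{sec:lattices} and \ref{sec:flags} construct the lattices, and Section \ref{sec:surfaces} treats abelian surfaces. The upper bound is proved in Section \ref{sec:monodromy} and the existence statements in Section \ref{sec:main}. Sections \ref{sec:kodaira} and \ref{sec:other} contain the applications.

\section{Siegel Modular Varieties and their Complete Subvarieties}\label{sec:siegel}

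We write $^*$ for the Satake--Baily--Borel compactification \cite{BB}, which is a normal projective variety. A subvariety of a moduli space of polarized abelian varieties is \emph{Hodge generic} if it lies in no proper special subvariety. We say that a subset has \emph{codimension at least $c$} if it is contained in a countable union of closed subvarieties of codimension at least $c$.

\begin{example}
The moduli space $\cA_h[3]$ of principally polarized abelian $h$-folds with symplectic level $3$ structure is smooth of dimension $\binom{h+1}{2}$ and carries a universal family. The boundary of $\cA_h[3]^*$ has codimension $h$.
\end{example}

\begin{example}\label{ex:para}
Let $\cA_{1,7}$ be the moduli space of abelian surfaces with a polarization of type $(1,7)$. A decomposable point is a product of two elliptic curves, polarized in degrees $1$ and $7$. So the decomposable locus $H$ is the image of $\cA_1\times\cA_1\cong\mathbb{A}^2$.

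The closure $\overline H$ contains the whole boundary of $\cA_{1,7}^*$. To see this, let $(\Lambda,\psi)$ be a symplectic lattice of type $(1,7)$. The boundary is a union of curves indexed by the primitive vectors $u\in\Lambda$. If $u$ lies in a rank $2$ orthogonal summand of $\Lambda$, we reach its curve from $H$ by letting the corresponding elliptic factor degenerate. Now $\psi(u,\Lambda)$ is $\Z$ or $7\Z$. In the first case $u$ lies in a unimodular sublattice of rank $2$, which splits off. In the second case the same argument applies to $u/7$ in the dual lattice $(\Lambda^\vee,7\psi)$, and an orthogonal splitting of $\Lambda^\vee$ gives one of $\Lambda$.
\end{example}

We will use two known bounds. They hold for every polarization type, since the moduli spaces for different types are related by finite correspondences.

\begin{thm}\label{bounds}
Let $X$ be an irreducible complete subvariety of a moduli space of polarized complex abelian $h$-folds.
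\begin{enumerate}
\item[(a)] \textup{(van der Geer \cite{vdG})} $\dim X\le\binom h2$.
\item[(b)] \textup{(\cite[Theorem A]{GMST})} If $X$ is Hodge generic, then $\dim X\le h-1$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:ci}
Let $1\le d\le h-1$, let $p\in\cA_h[3]$, and let $\mathcal R\subset\cA_h[3]$ have codimension at least $d+1$. Then there is a smooth connected projective Hodge generic subvariety $X\subset\cA_h[3]$ of dimension $d$ with $p\in X$ and $X\cap\mathcal R\subset\{p\}$.
\end{lem}

\begin{proof}
Embed $\cA_h[3]^*$ in projective space and cut it down to dimension $d$ by very general hyperplanes through $p$. Away from $p$, the result meets each of countably many given subvarieties in at most the expected dimension. Hence it misses the boundary and $\mathcal R\setminus\{p\}$, and none of its components lies in a proper special subvariety. It is smooth by Bertini's theorem. Take the component through $p$.
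\end{proof}

\section{Loci of Abelian Varieties with Extra Homomorphisms}\label{sec:loci}

Let $k\subset\C$ be a countable algebraically closed field. For an abelian variety $P$, let $\mu(P)$ be the least transcendence degree over $k$ of an algebraically closed field of definition of $P$ containing $k$. This number is an isogeny invariant, and $\mu(P\times P')\le\mu(P)+\mu(P')$. For any polarization, it equals the dimension of the $k$-Zariski closure of the moduli point of $P$. Hence the subset of $\cA_h$ where $\mu\le\binom{h+1}2-c$ has codimension at least $c$.

\begin{defn}
A polarized abelian variety $P$ is \emph{tame} if $\End(P)\otimes\C\subset\C+\C y$ for some endomorphism $y$ of $H_1(P,\C)$ which has rank $2$ and is self-adjoint for the symplectic form.
\end{defn}

\begin{lem}\label{lem:tame}
Let $h\ge2$. The set of $P\in\cA_h$ with $\End(P)\ne\Z$ has codimension at least $h-1$. The set of $P$ which are not tame has codimension at least $h$.
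\end{lem}

\begin{proof}
Take $k=\overline\Q$, and suppose that $\End(P)\neq\Z$ and $\mu(P)>\binom h2$. It suffices to show that $\mu(P)=\binom h2+1$ and that $P$ is tame.

Suppose $P$ is isogenous to a product $C\times C'$ of principally polarized abelian varieties with $1\le i=\dim C\le h/2$. Then $\mu(P)\le\binom{h+1}2-i(h-i)$, which forces $i=1$ and $\mu(P)=\binom h2+1$. So $(C,C')$ is a $k$-generic point of $\cA_1\times\cA_{h-1}$. Therefore $\End(P)\otimes\Q=\Q\times\Q$, and we take $y$ to be the projector onto $H_1(C,\C)$.

Suppose $P$ is simple. We use the dimensions of the moduli spaces with endomorphism structure \cite[Chapter 9]{BL}. If the Rosati involution fixes only $\Q$, then a nonzero skew endomorphism generates an imaginary quadratic field. This gives $\mu(P)\le h^2/4\le\binom h2$, a contradiction. So some symmetric endomorphism generates a totally real field $K$ of degree $n\ge2$. Then $n$ divides $h$ and $\mu(P)\le\frac h2(\frac hn+1)$, which is at most $\binom h2$ unless $h=n=2$. In that case $\mu(P)=2$, so $P$ is a $k$-generic point of a Hilbert modular surface. Thus $\End(P)\otimes\C=K\otimes\C$ is spanned by two self-adjoint idempotents of rank $2$.
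\end{proof}

The case $h=1$ of the next lemma says that only countably many elliptic curves occur in a complete family. That observation is also the starting point of \cite{GMST}.

\begin{lem}\label{lem:hom}
Let $\mathscr F\to Y$ be a family of polarized abelian varieties over a complete variety, and let $h\ge1$. The set of $P\in\cA_h$ such that $\Hom(P,\mathscr F_y)\ne0$ for some $y\in Y$ has codimension at least $h$.
\end{lem}

\begin{proof}
Choose $k$ so that $\mathscr F\to Y$ is defined over $k$. Such a $P$ is isogenous to $C\times C'$, where $C\subset\mathscr F_y$ is an abelian subvariety of some dimension $i\ge1$. Write $C$ as the image of an endomorphism $\varphi$ of $\mathscr F_y$.

The endomorphism scheme of $\mathscr F/Y$ is a countable disjoint union of finite $Y$-schemes, defined over $k$. Let $Y'$ be the normalization of an irreducible component containing $(y,\varphi)$. It is complete, and the image of the universal endomorphism is a family of polarized abelian $i$-folds over $Y'$ with $C$ as a fiber. Theorem \ref{bounds}(a) gives $\mu(C)\le\binom i2$. Hence
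\[\mu(P)\le\binom i2+\binom{h-i+1}2=\binom{h+1}2-i(h-i+1)\le\binom{h+1}2-h.\qedhere\]
\end{proof}

\section{Isogenies and Self-dual Lattices}\label{sec:lattices}

Let $(V,\psi)$ be a rational symplectic vector space. Its Siegel space consists of the complex structures $J$ on $V_{\mathbb R}$ polarized by $\psi$. Such a $J$, together with a lattice $\Lambda\subset V$ on which $\psi$ is integral, defines a polarized abelian variety $(\Lambda,J)$. Its isogeny class does not depend on $\Lambda$, and $V$ contains lattices of every polarization type. The polarization is principal when $\Lambda$ is self-dual. The variety $(\Lambda,J)$ is decomposable if and only if some self-adjoint idempotent $x\ne0,1$ of $V$ commutes with $J$ and preserves $\Lambda$.

Now let $V$ be the rational homology, at a base point, of a polarized family over a smooth connected projective variety $X$. Parallel transport of the complex structures of the fibers, along all paths to the base point, gives a subset of the Siegel space of $V$. We call its elements the \emph{periods} of the family.

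\begin{lem}\label{lem:change}
For every self-dual lattice $\Lambda\subset V$ there are a connected finite \'etale cover $X'\to X$ and a principally polarized family over $X'$, isogenous to the pullback of the given one, whose fibers are the varieties $(\Lambda,J)$ with $J$ a period.
\end{lem}

\begin{proof}
The group $\pi_1(X)$ preserves a lattice commensurable with $\Lambda$, so the stabilizer of $\Lambda$ has finite index. On the corresponding cover, $\Lambda$ defines a principally polarized integral variation of Hodge structures.
\end{proof}

\begin{lem}\label{lem:fixed}
Let $\Lambda\subset V$ be an integral lattice and $J$ a point of the Siegel space. There is $\gamma\in Sp(V)(\Q)$ such that $(\Lambda,\gamma J\gamma^{-1})$ is indecomposable. This variety is isogenous to $(\Lambda,J)$.
\end{lem}

\begin{proof}
A self-adjoint idempotent commuting with a point $J'$ of the Siegel space is an orthogonal projection for the Riemann form of $J'$. So only finitely many integral ones occur as $J'$ ranges over a compact set. The decomposable points therefore form a locally finite union of proper closed analytic subsets. The $Sp(V)(\Q)$-orbit of $J$ is dense, so it meets the complement. A multiple of $\gamma$ is the required isogeny.
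\end{proof}

The next lemma uses the classical gluing of complementary abelian subvarieties; see \cite{De} and \cite[Section 12.1]{BL}.

\begin{lem}\label{lem:glue}
For $i=1,2$ let $\Lambda_i\subset(V_i,\psi_i)$ be an integral lattice. Suppose that $\Lambda_2$ has type $(d_1,\dots,d_n)$ with $d_1\ge2$, and that $\Lambda_1$ has type $(1,\dots,1,d_1,\dots,d_n)$, possibly with no entry $1$. Then $V_1\oplus V_2$ contains a self-dual lattice $\Lambda$ with the following property. If $(\Lambda_1,J_1)$ is indecomposable and has no nonzero homomorphism to $(\Lambda_2,J_2)$, then $(\Lambda,J_1\oplus J_2)$ is indecomposable.
\end{lem}

\begin{proof}
The finite symplectic groups $\Lambda_i^\vee/\Lambda_i$ are anti-isometric. The preimage $\Lambda\subset\Lambda_1^\vee\oplus\Lambda_2^\vee$ of the graph of an anti-isometry is self-dual, and $\Lambda\cap V_i=\Lambda_i$.

Let $x$ be a self-adjoint idempotent endomorphism of $(\Lambda,J_1\oplus J_2)$. By the hypothesis on homomorphisms, $x=x_1\oplus x_2$. Since $x_1$ preserves $\Lambda_1$, it is $0$ or $1$. Replacing $x$ by $1-x$ if necessary, we may assume $x_1=0$. Then $x\Lambda$ is an orthogonal summand of $\Lambda$, hence unimodular, and it lies in $\Lambda_2$. As $\psi_2$ is divisible by $d_1$ on $\Lambda_2$, we get $x=0$.
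\end{proof}

\begin{rem}\label{rem:gap}
A factor of more than half the total dimension obstructs every choice of lattice. Let $V=V_1\oplus V'$ be an orthogonal sum with $\dim V_1=2g_1>\dim V'$ and $g_1\ge 2$, and let $\Lambda\subset V$ be self-dual. The lattices $\Lambda\cap V_1$ and $\Lambda\cap V'$ have isomorphic discriminant groups, so the type of the first begins with $1$. It therefore contains a unimodular sublattice $U$ of rank $2$, and $(\Lambda,J_1\oplus J')$ is decomposable whenever $J_1$ preserves $U_{\mathbb R}$. These $J_1$ form a copy of $\HH_1\times\HH_{g_1-1}$, which has codimension $g_1-1$ in the Siegel space $\HH_{g_1}$.

In particular, every Hecke translate of $\cA_1\times\cA_2\subset\cA_3$ contains decomposable threefolds with no repeated isogeny factor, contrary to \cite[Corollary 5.6]{Fl}. Moreover, a general complete intersection of dimension $g_1-1$ in $\cA_{g_1}[n]^*$ misses the boundary and meets every closed subvariety of codimension $g_1-1$. Its preimage in $\HH_{g_1}$ is connected by the Lefschetz theorem for fundamental groups \cite{GM}. So one of its periods preserves $U_{\mathbb R}$, whichever $\Lambda$ is chosen.
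\end{rem}

\section{General Flags and the Decomposable Locus}\label{sec:flags}

Let $(V,\psi)$ be a rational symplectic space of dimension $2g$. If $x$ is a self-adjoint endomorphism of $V_\C$, the form $\psi(x\,\cdot,\cdot)$ is alternating. So $x$ has even rank, and $\ker x=(\im x)^\perp$. Let $\mathcal F$ be the irreducible variety of complete flags $F_1\subset\dots\subset F_{2g}=V_\C$ with $F_a^\perp=F_{2g-a}$. The first lemma is an elementary analogue of the dimension formula for Springer fibers.

\begin{lem}\label{lem:springer}
Let $x$ be self-adjoint of rank $2e$, with $x^2=x$ or $x^2=0$. The flags stabilized by $x$ have codimension at least $2e(g-e)$ in $\mathcal F$.
\end{lem}

\begin{proof}
We use induction on $g$, the cases $e=0$ and $e=g$ being trivial. The fiber of $\mathcal F\to\mathbb P(V_\C)$ over $F_1$ is the flag variety of $F_1^\perp/F_1$. If $x$ stabilizes the flag, then $F_1$ lies in $\im x$ or in $\ker x$, and $x$ induces an endomorphism $x'$ of the same kind on $F_1^\perp/F_1$.

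The rank of $x'$ is $2e-2$ if $F_1\subset\im x$, and $2e$ otherwise. This is clear when $x^2=x$. When $x^2=0$, the alternating form of $x'$ is induced by the restriction of $\psi(x\,\cdot,\cdot)$ to the hyperplane $F_1^\perp$. The rank drops, by $2$, exactly when this hyperplane contains $\ker x$, that is, when $F_1\subset\im x$.

The conditions $F_1\subset\im x$ and $F_1\subset\ker x$ have codimensions $2(g-e)$ and $2e$. By induction the two cases have codimension at least
\[2(g-e)+2(e-1)(g-e)\qquad\text{and}\qquad 2e+2e(g-1-e),\]
and both numbers equal $2e(g-e)$.
\end{proof}

Let $U$ be a rational symplectic space of dimension $2h\ge4$, and write the orthogonal sum $U^m$ as $U\otimes\Q^m$. Define $\cS(U,m)$ to be the set of endomorphisms
\[x=1\otimes a+y\otimes b\]
of $U_\C^m$, where $y$ is self-adjoint of rank $2$ and $a,b$ are symmetric complex $m\times m$ matrices. If $U=H_1(P,\Q)$ with $P$ tame, then $\cS(U,m)$ contains every self-adjoint endomorphism of $P^m$.

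\begin{lem}\label{lem:cone}
The set $\cS(U,m)$ is a closed cone defined over $\Q$, and it contains $\C[x]$ whenever it contains $x$. For $e\ge1$, its elements of rank $2e$ with $x^2=x$ or $x^2=0$ form a set of dimension at most $4(h-1)+e(m-1)$.
\end{lem}

\begin{proof}
We have $y=\psi(\cdot,u)v-\psi(\cdot,v)u$ for some basis $u,v$ of $\im y$, and $y^2=\psi(v,u)y$. So the endomorphisms $y$ up to scale are parametrized by the Grassmannian of planes in $U_\C$, which has dimension $4(h-1)$. Thus $\cS(U,m)$ is swept out by a projective family of linear spaces defined over $\Q$, and so is closed. Each of these spaces is the self-adjoint part of the algebra $\C[y]\otimes M_m(\C)$. This proves the first assertion.

The symmetric matrices $a$ of rank $\rho$ with $a^2=a$ or $a^2=0$ depend on at most $\rho(m-\rho)\le\rho(m-1)$ parameters. Indeed, in the first case $a$ is determined by its image. In the second case the image is isotropic, which imposes $\binom{\rho+1}2$ conditions, and $a$ lies in its symmetric square.

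If $y^2\neq0$, scale $y$ to be idempotent. Then $x=y\otimes(a+b)+(1-y)\otimes a$. Both $a+b$ and $a$ satisfy the same equation as $x$, and $e=\rk(a+b)+(h-1)\rk a$. The bound follows.

If $y^2=0$, the plane $\im y$ is isotropic and depends on $4(h-1)-1$ parameters. The matrix $a$ again satisfies the same equation as $x$. Let $\rho=\rk a$, and let $\sigma$ be the rank of the symmetric form $b$ restricted to $\ker a$. Since $y$ has two Jordan blocks of size $2$ and $2h-4$ of size $1$,
\[2e=2\rk\begin{pmatrix}a&b\\0&a\end{pmatrix}+(2h-4)\rho=2(2\rho+\sigma)+(2h-4)\rho.\]
Hence $e\ge2\rho+\sigma$. Put $n=\rho+\sigma$. For given $a$, the number of parameters for $b$ is at most
\[\Bigl(\rho m-\tbinom\rho2\Bigr)+\Bigl(\sigma(m-\rho)-\tbinom\sigma2\Bigr)=nm-\tbinom n2\le n(m-1)+1.\]
The total is at most $4(h-1)+(2\rho+\sigma)(m-1)$, as required.
\end{proof}

Now suppose that $V$ is an orthogonal sum
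\[V=W_1\oplus\dots\oplus W_r\oplus V_1^{m_1}\oplus\dots\oplus V_s^{m_s},\qquad\dim V_j=2g_j\ge4,\quad r,s\ge0.\]
Let $\cS$ be the set of block diagonal endomorphisms of $V_\C$ which are scalar on each $W_i$ and lie in $\cS(V_j,m_j)$ on each $V_j^{m_j}$. It is again a closed cone over $\Q$, stable under taking polynomials.

\begin{prop}\label{prop:lattice}
Assume that $g_j\le g/2$ for all $j$, and that $g_i+g_j<g$ for all $i\ne j$. Then $V$ contains a self-dual lattice which is preserved by no idempotent in $\cS$ other than $0$ and $1$.
\end{prop}

\begin{proof}
\emph{Step 1: a dimension count.} For $1\le e\le g/2$, let $\cS_e$ be the set of $x\in\cS$ of rank $2e$ with $x^2=x$ or $x^2=0$. We claim that $\dim\cS_e<M$, where $M=2e(g-e)$.

There are finitely many choices for $x$ on the $W_i$. Fix the ranks $2e_j$ of $x$ on the $V_j^{m_j}$, and let $I=\{j:e_j>0\}$. By Lemma \ref{lem:cone}, the corresponding part of $\cS_e$ has dimension at most
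\[\delta=\sum_{j\in I}\bigl(4(g_j-1)+e_j(m_j-1)\bigr).\]
We may assume $I\neq\emptyset$.

If $e=1$, then $I=\{j\}$ and $\delta=4g_j+m_j-5$. Since $g\ge\max(2,m_j)\,g_j$, we get $\delta\le2g-3<M$.

If $e\ge2$, then $M\ge eg$ and $M\ge4g-8$. Write $\sum_{j\in I}g_j=\theta g$, so that $\theta\le1$. Because $g_j\ge2$, we have $2\sum_{j\in I}(m_j-1)\le(1-\theta)g$. Hence
\[\delta\le4\theta g+\frac{(1-\theta)eg}2-4|I|\le\frac{1+\theta}2\,M+8\theta-4|I|.\]
By hypothesis, $\theta\le1/2$ if $|I|=1$, and $\theta<1$ if $|I|=2$. So $\delta<M$ in these two cases, and clearly also if $|I|\ge3$.

\emph{Step 2: choice of a flag.} By Step 1 and Lemma \ref{lem:springer}, the pairs $(x,F)\in\cS_e\times\mathcal F$ with $x$ stabilizing $F$ form a set of dimension less than $\dim\mathcal F$. Rational points are Zariski dense in $\mathcal F$. So there is a rational flag $F$ stabilized by no element of any $\cS_e$.

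It follows that only the scalars in $\cS$ stabilize $F$. Indeed, if $x\in\cS$ is not scalar, then $\C[x]\subset\cS$ contains a nonzero element of square zero or an idempotent $x'\neq0,1$. The former has rank at most $g$, and so does one of $x'$ and $1-x'$. Thus $\C[x]$ meets some $\cS_e$.

\emph{Step 3: choice of a lattice.} Choose a basis $u_1,\dots,u_{2g}$ of $V$ such that $u_1,\dots,u_a$ span $F_a$, and such that $\psi(u_a,u_b)$ is $\pm1$ for $a+b=2g+1$ and $0$ otherwise. Write endomorphisms as matrices $(x_{ab})$ in this basis. Consider the system formed by finitely many homogeneous integral equations defining $\cS$, together with
\begin{equation}\label{eq:system}
\operatorname{tr}x=0,\qquad x_{ab}=0\quad(a>b).
\end{equation}
By Step 2 it has no nonzero complex solution. By the Nullstellensatz, it has no nonzero solution modulo any sufficiently large prime. Fix such a prime $\ell>g$ and put
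\[\Lambda=\bigoplus_{a=1}^{2g}\Z\,\ell^{\,2a-2g-1}u_a.\]
This lattice is self-dual.

Suppose that an idempotent $x\in\cS$ of rank $2e$, with $0<e<g$, preserves $\Lambda$. Then $x_{ab}\in\ell^{2(a-b)}\Z$. The rational matrix $z=gx-e$ lies in $\cS$ and has trace zero, and its entries below the diagonal are multiples of $\ell$. Its eigenvalues $g-e$ and $-e$ are prime to $\ell$, so not all of its entries have positive $\ell$-adic valuation. Hence for some $n\ge0$ the matrix $\ell^nz$ is $\ell$-integral and nonzero modulo $\ell$. Its reduction satisfies the equations of $\cS$ and \eqref{eq:system}, a contradiction.
\end{proof}

\section{Complete Curves of Indecomposable Abelian Surfaces}\label{sec:surfaces}

Every complete curve in $\cA_2$ meets the product locus. We show that this is not so in $\cA_{1,7}$.

Write $\cA_{1,7}=K\backslash\HH_2$, where $K$ is the paramodular group of level $7$, and let $K^+$ be the extension of $K$ by the Fricke involution. In coordinates $\left(\begin{smallmatrix}\tau&z\\z&\omega\end{smallmatrix}\right)$, the decomposable locus $H$ is the image of $\{z=0\}$. A primitive vector $v=(a,b,c,d,e)\in\Z^5$ with positive discriminant $\Delta(v)=b^2-28(ac+de)$ defines a Humbert surface
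\[\mathcal H_v=\{a\tau+bz+7c\omega+7d(z^2-\tau\omega)+e=0\}\subset\HH_2.\]
The group $K^+$ permutes these surfaces, preserving $\Delta(v)$ and $\pm b\bmod14$. If $\Delta(v)$ is not a square, the image of $\mathcal H_v$ in $\cA_{1,7}$ is the image of a Hilbert modular surface, and its closure meets the boundary only in zero-dimensional cusps. For these facts see \cite{GH} and \cite[Chapter IX]{vdG2}.

We need the following special case of the Borcherds product construction \cite{Bo}, in the form given by Gritsenko and Nikulin \cite{GN}; see also \cite[Section 3]{GPY}.

\begin{thm}\label{borcherds}
Let $\phi=\sum f(n,r)q^n\zeta^r$ be a weak Jacobi form of weight $0$ and index $7$ with integer coefficients, such that $f(0,r)=0$ for all $r$. Then there is a nonzero $K^+$-invariant meromorphic function on $\HH_2$ whose divisor is supported on the $K^+$-translates of the surfaces $\mathcal H_{(a,b,c,0,0)}$, with multiplicity $\sum_{k\ge1}f(k^2ac,kb)$ along each.
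\end{thm}

Let $\Sigma\subset\cA_{1,7}^*$ be the finite set of zero-dimensional cusps.

\begin{lem}\label{lem:psi}
There is a nonconstant rational function $\Psi$ on $\cA_{1,7}^*$ which is regular at every point of $\overline H\setminus\Sigma$ and takes a constant value $\kappa$ there.
\end{lem}

\begin{proof}
Let $\phi_{-2,1}$ and $\phi_{0,1}$ be the standard weak Jacobi forms of index $1$, which have integer coefficients \cite[\S9]{EZ}. Apply Theorem \ref{borcherds} to
\[\phi=\eta^{24}\,\phi_{-2,1}^6\,\phi_{0,1}=q\,(\zeta-2+\zeta^{-1})^6(\zeta+10+\zeta^{-1})+O(q^2).\]
The resulting function $\Psi$ is rational on $\cA_{1,7}^*$, because the boundary has codimension $2$.

The coefficient $f(n,r)$ depends only on $r^2-28n$ and $\pm r\bmod14$, and it vanishes for $n\le0$. The only pairs with $n\ge1$, $0\le r\le7$ and $r^2>28n$ are $(1,7)$ and $(1,6)$. Their discriminants are $21$ and $8$, and $f(1,7)=1$, $f(1,6)=-2$. Since $2$ is not a discriminant, the divisor of $\Psi$ is supported on surfaces $\mathcal H_v$ with
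\[\Delta(v)=21,\ b\equiv7\!\!\pmod{14}\qquad\text{or}\qquad\Delta(v)=8,\ b\equiv\pm6\!\!\pmod{14}.\]
This divisor is nonzero, so $\Psi$ is not constant. In both cases $\Delta(v)<b^2$, that is, $ac+de>0$.

Such an $\mathcal H_v$ does not meet $\{z=0\}$. Indeed $(c,d)\neq(0,0)$, so at a common point we would have
\[7\omega=\frac{a\tau+e}{d\tau-c},\qquad \operatorname{Im}(7\omega)=-\frac{(ac+de)\operatorname{Im}\tau}{|d\tau-c|^2}<0.\]
As $21$ and $8$ are not squares, the divisor of $\Psi$ on $\cA_{1,7}^*$ meets $\overline H$ only within $\Sigma$. By normality, $\Psi$ is regular and nonzero along $\overline H\setminus\Sigma$. Its pullback under $\mathbb A^2\to H$ is a nowhere vanishing polynomial, and hence is constant.
\end{proof}

\begin{prop}\label{prop:surface}
Let $P$ be an abelian surface with $\End(P)=\Z$, and let $Q$ be an abelian variety with $\Hom(P,Q)=0$. There is a non-isotrivial family of $(1,7)$-polarized abelian surfaces over a smooth connected projective curve such that one fiber is isogenous to $P$, all fibers are indecomposable, and no fiber has a nonzero homomorphism to $Q$.
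\end{prop}

\begin{proof}
The points isogenous to $P$ are dense in $\cA_{1,7}$. Choose such a point $p$ at which $\Psi$ is regular and $\Psi(p)\ne\kappa$. Let $S\subset\cA_{1,7}^*$ be a component through $p$ of the zero divisor of $\Psi-\Psi(p)$. Then $S\cap\overline H\subset\Sigma$. By Example \ref{ex:para}, the surface $S$ also meets the boundary only within $\Sigma$.

A surface with a nonzero homomorphism to $Q$ is either isogenous to a simple factor of $Q$, or has an elliptic isogeny factor in common with $Q$. Surfaces of the first kind form a countable set. Those of the second kind lie on countably many modular curves $R$, along which one elliptic factor is constant and the other varies. Letting the varying factor degenerate gives a point of $\overline R$ in a one-dimensional boundary stratum. So $\overline R\not\subset S$, and $\overline R\cap S$ is finite.

Thus only countably many points of $S$ lie on the boundary, are decomposable, or have a nonzero homomorphism to $Q$. The point $p$ is not among them, so a very general hyperplane through $p$ avoids them all. Take a component through $p$ of this hyperplane section of $S$, lift it to a fine moduli space with level structure, and normalize.
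\end{proof}

\section{Connected Monodromy and the Upper Bound}\label{sec:monodromy}

By Andr\'e's theorem \cite[Theorem 1]{An}, the connected monodromy group of a polarized family over a smooth connected variety is a normal subgroup of the derived Mumford--Tate group of a very general fiber.

\begin{lem}\label{lem:andre}
A non-isotrivial polarized family of abelian $h$-folds over a smooth connected variety has connected monodromy group $Sp(2h)$ if and only if its image in moduli is Hodge generic.
\end{lem}

\begin{proof}
The image is Hodge generic exactly when the derived Mumford--Tate group of a very general fiber is $Sp(2h)$. This group has no nontrivial proper connected normal subgroup, and the monodromy of a non-isotrivial family is infinite. Both implications now follow from Andr\'e's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
After a finite \'etale cover of $B$, the monodromy lies in $\prod_jSp(V_j)$. It then commutes with the projectors onto the factors of a very general fiber, and with the identifications between repeated factors. By the theorem of the fixed part \cite{Del}, these are morphisms of variations of Hodge structures. So $\sA$ is isogenous to $A_0\times\prod_j\sA_j^{m_j}$, where $\sA_j\to B$ is a polarized family with connected monodromy group $Sp(V_j)$.

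The moduli image $X_j$ of $\sA_j$ is complete and Hodge generic. Theorem \ref{bounds}(b) gives $\dim X_j\le g_j-1$. Along a fiber of $B\to\prod_jX_j$, the family $\sA$ stays in a single isogeny class, which is a countable subset of $\cA_g$. So its moduli map is locally constant on that fiber. Maximal variation now gives $\dim B\le\sum_j\dim X_j\le D$.
\end{proof}

\section{Complete Families of Maximal Dimension}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
Call $A$ \emph{small} if $A=A_0\times A_1$ with $(g_0,g_1)=(1,2)$, or if $A=A_1\times A_2$ with $g_1=g_2=2$. If $A$ is neither small nor exceptional, then $g_1,\dots,g_s$ satisfy the inequalities of Proposition \ref{prop:lattice}.

If $A$ is exceptional, number the varying factors so that $g_1$ is largest. Then $m_1=1$. We may assume $g_1\ge3$, since otherwise $g=2$ and there is nothing to prove.

Fix an abelian variety $Q$ which contains $A_0$ and satisfies $\Hom(A_j,Q)=0$ for all $j\ge1$; for example $Q=A_0$.

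\emph{Step 1: the base.} For $j=1,\dots,s$ in turn, we construct a polarized family $\sA_j\to X_j$ of abelian $g_j$-folds over a smooth connected projective variety. It will have a fiber isogenous to $A_j$, and a finite moduli map with Hodge generic image. We also require the following.
\begin{enumerate}
\item[(i)] No fiber of $\sA_j$ has a nonzero homomorphism to a fiber of the complete family
\[\mathscr F_j=Q\times\prod_{i<j}\sA_i\times\prod_{i>j}A_i\longrightarrow\prod_{i<j}X_i,\]
where the indices $i$ are positive.
\item[(ii)] If $j=1$ and $A$ is exceptional, then $\dim X_1=g_1-2$ and all fibers have endomorphism ring $\Z$. If $j=1$ and $A$ is small, then $X_1$ is a curve and all fibers are indecomposable of type $(1,7)$. In all other cases $\dim X_j=g_j-1$ and all fibers are tame.
\end{enumerate}

The variety $A_j$ itself has no nonzero homomorphism to a fiber of $\mathscr F_j$. This follows from our hypotheses and from (i) for the earlier indices. If $j=1$ and $A$ is small, apply Proposition \ref{prop:surface} to $A_1$ and $\mathscr F_1$. The resulting curve is Hodge generic, because an abelian surface with endomorphism ring $\Z$ has Mumford--Tate group $GSp(4)$. In all other cases apply Lemma \ref{lem:ci} at a point isogenous to $A_j$, taking for $\mathcal R$ the set of points which violate (i) or (ii). By Lemmas \ref{lem:tame} and \ref{lem:hom}, this set has codimension greater than the required dimension of $X_j$.

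Put $X=\prod_jX_j$. It has dimension $D-1$ if $A$ is exceptional and $D$ otherwise. Choose a polarization of $A_0$, and give the family $A_0\times\prod_j\sA_j^{m_j}$ over $X$ the product polarization. Its rational homology is an orthogonal sum
\[V=V_0\oplus V_1^{m_1}\oplus\dots\oplus V_s^{m_s}.\]
By (i), every endomorphism of $V$ which commutes with a period preserves these $s+1$ summands. By Lemma \ref{lem:andre} and the equality $\pi_1(X)=\prod_j\pi_1(X_j)$, the connected monodromy group is $\prod_jSp(V_j)$.

\emph{Step 2: the lattice.} We find a self-dual lattice $\Lambda\subset V$ such that $(\Lambda,J)$ is indecomposable for every period $J$, possibly after replacing $A_0$ by an isogenous variety.

If $A$ is small, we use Lemma \ref{lem:glue}. Let $\Lambda_1$ be the integral homology of $\sA_1$. When $A=A_0\times A_1$, glue $\Lambda_1$ to a lattice of type $(7)$ in $V_0$. When $A=A_1\times A_2$, first double the polarization of $\sA_1$, which does not affect indecomposability. Then glue $\Lambda_1$ to a lattice of type $(2,14)$ in $V_2$. By (i) and (ii), the hypotheses of the lemma hold at every period.

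If $A$ is not small, we use Proposition \ref{prop:lattice} with $W_1=V_0$. When $A$ is exceptional, we also remove $V_1$ from the list of the $V_j$ and regard it as a summand $W_2$. The inequalities of the proposition then hold for the remaining indices, because $g_1\ge g/2$. Let $\Lambda$ be the resulting lattice. By Lemma \ref{lem:fixed}, we may conjugate the constant complex structure on $V_0$ so that, together with $\Lambda\cap V_0$, it defines an indecomposable variety isogenous to $A_0$.

Let $J$ be a period and $x$ a self-adjoint idempotent endomorphism of $(\Lambda,J)$. By Step 1, $x$ is block diagonal. Its block on $V_0$ preserves $\Lambda\cap V_0$, so it is $0$ or $1$. By (ii), its block on $V_j^{m_j}$ lies in $\cS(V_j,m_j)$, and its block on $V_1$ is scalar when $A$ is exceptional. Hence $x\in\cS$, and so $x$ is $0$ or $1$.

\emph{Step 3: the families.} Lemma \ref{lem:change} now gives a family of indecomposable principally polarized abelian varieties over a connected finite \'etale cover $X'$ of $X$. One of its fibers is isogenous to $A$. Let $B$ be a general complete intersection of dimension $d$ in $X'$ through the corresponding point, with $B=X'$ if $d=\dim X'$. Then $B$ is smooth and connected, and $\pi_1(B)\to\pi_1(X')$ is surjective by the Lefschetz theorem. So the family over $B$ satisfies conditions (1)--(4).

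Only countably many points of $X_j$ give an isogeny factor of any one abelian variety. The moduli map $B\to\cA_g$ therefore has countable fibers. Being proper, it is finite.

Finally, suppose that finitely many such families have been constructed. Each meets uncountably many isogeny classes. So each has a fiber with a simple factor $C$ which is not an isogeny factor of $A$. Repeat the construction with $Q$ equal to the product of $A_0$ and these varieties $C$. By (i), no $C$ is an isogeny factor of a fiber of the new family. Its image in $\cA_g$ is therefore different from the previous ones.
\end{proof}

\begin{proof}[Proof of Corollary \ref{group}]
Take all $m_j=1$ and $g_0=g-\sum_{j\ge1}g_j$. The hypotheses on $g$ ensure that $A$ is not exceptional, so existence follows from Theorem \ref{main}(b).

Conversely, consider a family with the stated monodromy group. After a finite \'etale cover, the isotypic components of the monodromy representation are sub-variations of Hodge structures, and the invariant part is constant \cite{Del}. So the family is admissible for a suitable $A$, and Theorem \ref{main}(a) applies.
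\end{proof}

\section{Applications to Kodaira Fibrations}\label{sec:kodaira}

A Kodaira fibration is a non-isotrivial family of smooth projective curves over a smooth projective curve. The possible monodromy groups in genus $3$ are studied in \cite{Fl2}.

\begin{cor}\label{kodaira}
For every elliptic curve $E$ there are infinitely many Kodaira fibrations of fiber genus $3$, with connected monodromy group $Sp(4,\Q)$, all of whose fibers admit a map of degree $7$ to $E$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main}(b) to $A=E\times A_1$ with $g_1=2$. By construction, every fiber contains an elliptic curve on which the principal polarization has degree $7$. This curve is $E$ itself if, in Step 2, we polarize $E$ in degree $7$ and use the lattice $H_1(E,\Z)$.

The Torelli map is finite and surjective from $\mathcal M_3$ onto the indecomposable locus of $\cA_3$ (see \cite[Corollary 11.8.2]{BL}). So we obtain infinitely many complete curves in $\mathcal M_3$. Each carries a family of smooth curves after a finite base change, which does not alter the connected monodromy group. For a fiber $C$, the dual of the inclusion $E\subset J(C)$ restricts to a map $C\to E$ of degree $7$.
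\end{proof}

\section{Other Connected Monodromy Groups}\label{sec:other}

\begin{thm}\label{other}
Let $\mathscr B\to X$ be a polarized family of abelian $h$-folds over a smooth connected projective variety, and let $g\ge2h$. Let $E$ be a very general elliptic curve. After a finite \'etale base change, $E^{g-h}\times\mathscr B$ is isogenous to a family of indecomposable principally polarized abelian varieties.
\end{thm}

\begin{proof}
By Lemma \ref{lem:hom}, the curve $E$ has no nonzero homomorphism to any fiber of $\mathscr B$. Choose a lattice $\Lambda_2$ of type $(2,\dots,2)$ in the rational homology of $\mathscr B$. Since $g-h\ge h$, we can choose a lattice $\Lambda_1$ of type $(1,\dots,1,2,\dots,2)$, with $h$ entries equal to $2$, in $H_1(E^{g-h},\Q)$. By Lemma \ref{lem:fixed}, there is an indecomposable variety $(\Lambda_1,J_1)$ isogenous to $E^{g-h}$. Now apply Lemmas \ref{lem:glue} and \ref{lem:change}.
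\end{proof}

\begin{cor}
Let $p,q\ge1$, let $1\le d\le p+q-2$, and let $g\ge2(p+q)$. Then a $\Q$-form of $SU(p,q)$ is the connected monodromy group of a family of maximal variation of indecomposable principally polarized abelian $g$-folds over a smooth projective base of dimension $d$.
\end{cor}

\begin{proof}
Take a connected fine moduli space of polarized abelian $(p+q)$-folds with an action of signature $(p,q)$ by an imaginary quadratic order. It has dimension $pq$, and its Satake--Baily--Borel boundary has codimension at least $p+q-1$. A general complete intersection of dimension $d$ is therefore smooth and projective. By the Lefschetz theorem \cite{GM} it has the same monodromy as the moduli space, namely an arithmetic subgroup of a $\Q$-form of $SU(p,q)$. This subgroup is Zariski dense. Apply Theorem \ref{other} to the universal family over the complete intersection.
\end{proof}

For comparison, the range stated in \cite[Theorem 9.2]{Fl}, where smaller $g$ are allowed, is $d\le\min(2p,2q,p+q-2)-1$.

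\end{document}
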